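\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=cyan,urlcolor=cyan]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\rcomp}[1]{#1^{\mathcal{R}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
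\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A metric characterisation of L-embedded Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete metric space. We prove that the Lipschitz-free space $\mathcal{F}(M)$ is the range of an L-projection on its bidual $\mathrm{Lip}_0(M)^*$ if and only if $M$ satisfies two metric conditions. The first says that the Lipschitz realcompactification $M^{\mathcal{R}}$ is obtained from $M$ by attaching pieces at single points. The second says that, infinitesimally and almost everywhere, $M$ is obtained in the same way from each of its curve fragments. No properness, separability or connectedness is assumed. It follows that the free space over a connected graph is L-embedded exactly when the graph is fine, that a separable space with L-embedded free space is countably $1$-rectifiable up to a purely $1$-unrectifiable set, and that L-embeddedness is not a bi-Lipschitz invariant of compact metric spaces.
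\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Let $(M,d)$ be a complete metric space with base point $0$ and at least two points. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, whose norm $\norm{\cdot}_L$ is the Lipschitz constant. The evaluations $\delta(x)$, $x\in M$, span a subspace of $\Lip_0(M)^*$ whose closure is the \emph{Lipschitz-free space} $\lipfree{M}$. We have $\lipfree{M}^*=\Lip_0(M)$, and on bounded sets the weak$^*$ topology is that of pointwise convergence; see \cite{Weaver}. When an arbitrary Lipschitz function $f$ is paired with a functional, it is identified with $f-f(0)$. We write $B(x,r)$ for open balls, $\abs{S}$ for Lebesgue measure and $\HH$ for one-dimensional Hausdorff measure.

A Banach space $X$ is \emph{L-embedded} if there is a linear projection $P$ of $X^{**}$ onto $X$ with $\norm{\phi}=\norm{P\phi}+\norm{\phi-P\phi}$ for every $\phi\in X^{**}$. In that case $P\phi$ is the unique nearest point to $\phi$ in $X$. Such spaces are weakly sequentially complete and have Pe\l czy\'nski's property (V$^*$) \cite[Chapter IV]{HWW}. This paper answers the question of when $\lipfree{M}$ is L-embedded.

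A \emph{curve fragment} is a bi-Lipschitz image of a compact subset of $\RR$ of positive measure. A metric space is \emph{purely $1$-unrectifiable} if it contains no curve fragment, and \emph{proper} if its closed balls are compact. If $M$ has both properties then $\lipfree{M}$ is L-embedded; this originates in a remark of Godefroy \cite{Godefroy} and was completed in \cite{AGPP}. Aliaga, Perneck\'a and Smith \cite[Proposition 6.2 and Theorem 6.5]{APS} constructed the L-projection in that case, by restricting De Leeuw representations to the set of pairs of distinct points of $M$. They proved that the condition underlying their construction holds only for proper, purely $1$-unrectifiable spaces, and noted that it is not necessary for L-embeddedness. For instance, free spaces over $\RR$-trees are $L_1$-spaces \cite{Godard}.

The strongest further results known to us are due to Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht. In \cite{B2} they show that $\lipfree{M}$ is L-embedded if $M$ is proper, geodesic and of locally finite $\HH$-measure. In \cite{B1} they show that it is not L-embedded if $M$ is a Banach space of dimension at least $2$, or contains a low-distortion copy of the ball of such a space; the case of $\ell_p$, $1<p<\infty$, is in \cite{PR}. They also prove that L-embeddedness passes to compact subsets and to geodesically closed subsets. For the weaker property of being complemented in the bidual, see \cite{CKK,CK}.

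\subsection{The main result}

Given a non-empty subset $A$ of a metric space $(N,d)$, let $\Pi_A(y)$ be the set of nearest points to $y$ in $A$, and let
\[
d_A(y,z)=\min\set{d(y,z),\,d(y,A)+d(z,A)}
\]
be the pseudometric obtained by collapsing $A$ to a point.

\begin{definition}
Suppose that $\Pi_A(y)\neq\varnothing$ for every $y\in N$. The \emph{defect} of $A$ is the function
\[
\kappa_A(y,z)=\sup\set{d(a,b)+d_A(y,z)-d(y,z)\,:\,a\in\Pi_A(y),\ b\in\Pi_A(z)},\qquad y,z\in N.
\]
We call $A$ an \emph{L-retract} of $N$ if nearest points exist as above and $\kappa_A$ vanishes identically.
\end{definition}

Equivalently, $A$ is an L-retract if every $y\in N$ has a unique nearest point $\pi(y)\in A$ and
\[
d(y,z)=d(y,\pi(y))+d(\pi(y),\pi(z))+d(\pi(z),z)\quad\text{whenever }\pi(y)\neq\pi(z).
\]
Thus $N$ consists of $A$ together with pieces attached at single points of $A$. Let $(\rcomp{M},\bar d)$ be the Lipschitz realcompactification of $M$, with the metric introduced in \cite{APS} and recalled in Section \ref{sec:realcomp}.

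\begin{theorem}\label{th:main}
Let $M$ be a complete metric space. Then $\lipfree{M}$ is L-embedded if and only if both of the following hold:
\begin{enumerate}[label={\upshape{(L\arabic*)}}]
\item\label{L1} $M$ is an L-retract of $(\rcomp{M},\bar d)$;
\item\label{L2} for every curve fragment $\Gamma\subset M$ and $\HH$-almost every $x\in\Gamma$,
\[
\lim_{r\to0}\ \frac1r\sup\set{\kappa_\Gamma(y,z)\,:\,y,z\in B(x,r)}=0 .
\]
\end{enumerate}
In that case the L-projection $P$ satisfies $P\delta(\xi)=\delta(\pi(\xi))$ for all $\xi\in\rcomp{M}$, where $\pi:\rcomp{M}\to M$ is the nearest point map.
\end{theorem}

Condition \ref{L1} is trivial when $M$ is proper, as then $\rcomp{M}=M$, and \ref{L2} is vacuous when $M$ is purely $1$-unrectifiable. So the spaces considered in \cite[Theorem 6.5]{APS} are those in which neither condition has anything to say. The proof uses the metric theory of $\rcomp{M}$ from \cite[Section 2]{APS}, but none of the earlier results on L-embeddedness of free spaces.

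\subsection{Plan of the paper}

Section \ref{sec:prelim} collects facts about $\rcomp{M}$, defects, curve fragments and chains. In Section \ref{sec:nec} we derive \ref{L1} and \ref{L2} from the existence of an L-projection. Section \ref{sec:suf} proves the converse, by reducing it to an inequality for finite chains and establishing that inequality with a minimax argument. In Section \ref{sec:conseq} we make the characterisation explicit for spaces of locally finite length, subsets of uniformly convex spaces and graphs, and we deduce a rectifiability theorem.

\section{Topological and metric preliminaries}\label{sec:prelim}

\subsection{The Lipschitz realcompactification}\label{sec:realcomp}

The space $\rcomp{M}$ consists of the limits of bounded nets of $M$ in the uniform compactification of $M$. We denote its topology by $\tau$. Every Lipschitz function $f$ on $M$ has a unique $\tau$-continuous extension $\rcomp{f}:\rcomp{M}\to\RR$. One sets $\duality{f,\delta(\xi)}=\rcomp{f}(\xi)$ and $\bar d(\xi,\eta)=\norm{\delta(\xi)-\delta(\eta)}$. Then $\bar d$ is a metric extending $d$, and $\rcomp{f}$ is $\norm{f}_L$-Lipschitz with respect to it. We need the following facts.

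\begin{proposition}[{\cite[Propositions 2.3--2.5 and Remark 2.7]{APS}}]\label{pr:rcomp}\
\begin{enumerate}[label={\upshape{(\roman*)}}]
\item The map $\delta:\rcomp{M}\to\Lip_0(M)^*$ is $\tau$-$w^*$ continuous, closed $\bar d$-balls are $\tau$-compact, and $M$ is $\bar d$-closed.
\item The metric $\bar d$ is $\tau$-lower semicontinuous, and $\bar d(\xi,\eta)$ is the lower limit of $d(y,z)$ as $(y,z)\in M\times M$ tends to $(\xi,\eta)$.
\item For $x\in M$, the function $\bar d(\cdot,x)$ is $\tau$-continuous.
\item The free space $\lipfree{\rcomp{M}}$ over $(\rcomp{M},\bar d)$ is canonically isometric to the closed linear span of $\delta(\rcomp{M})$ in $\Lip_0(M)^*$.
\end{enumerate}
\end{proposition}

\subsection{Defects}

For any non-empty $A\subset N$ and $y\in N$,
\begin{equation}\label{eq:test}
w\mapsto d_A(w,y)-d(y,A)\quad\text{is $1$-Lipschitz on $N$ and vanishes on $A$.}
\end{equation}
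Its increment from $y$ to $z$ is $d_A(y,z)$. Given a $1$-Lipschitz map $h$ from $N$ into a normed space, we define its \emph{slack} by
\[
\sigma_h(y,z)=d(y,z)-\norm{h(y)-h(z)}\geq0 .
\]

\begin{lemma}\label{lm:defect}
Suppose that every point of $N$ has a nearest point in $A$. Let $y,z\in N$, $a\in\Pi_A(y)$ and $b\in\Pi_A(z)$.
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $0\leq\kappa_A(y,z)\leq2d(y,A)+2d(z,A)$.
\item If $d(y,z)\leq d(y,A)+d(z,A)$ then $d(a,b)\leq\kappa_A(y,z)$.
\item $\sigma_h(a,b)\leq\sigma_h(y,z)+\kappa_A(y,z)$ for every $h$ as above.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality, and (b) holds because $d_A(y,z)=d(y,z)$ in that case. For (c), the number $\norm{h(y)-h(z)}-\norm{h(a)-h(b)}$ is at most $d(y,z)$ and also at most $d(y,a)+d(z,b)$. Hence it is at most $d_A(y,z)$. Now add $d(a,b)-d(y,z)$.
\end{proof}

If $A$ is an L-retract, then $d(y,z)=d(\pi(y),\pi(z))+d_A(y,z)$ for all $y,z$. In particular $\pi$ is $1$-Lipschitz, it is locally constant on $N\setminus A$ by (b), and
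\begin{equation}\label{eq:gate}
d(y,x)=d(y,A)+d(\pi(y),x),\qquad y\in N,\ x\in A .
\end{equation}

\subsection{Curve fragments and chains}

Let $K\subset\RR$ be compact with $\abs{K}>0$, let $\gamma:K\to M$ be bi-Lipschitz, and put $\Gamma=\gamma(K)$. The $\HH$-null subsets of $\Gamma$ are the images of the Lebesgue null subsets of $K$. We abbreviate
\[
k_\Gamma(x,r)=\sup\set{\kappa_\Gamma(y,z)\,:\,y,z\in B(x,r)} .
\]
This is non-decreasing in $r$ and lower semicontinuous in $x$. Consequently $\limsup_{r\to0}k_\Gamma(x,r)/r$ is a Borel function of $x$.

We use two results of Kirchheim \cite[Theorem 2 and Lemma 4]{Kirchheim}. First, for almost every $t\in K$ there is $v>0$ such that
\begin{equation}\label{eq:md}
d(\gamma(s),\gamma(s'))=v\abs{s-s'}+o(\abs{s-t}+\abs{s'-t})\quad\text{as }s,s'\to t\text{ in }K .
\end{equation}
Second, given $\ep>0$, almost all of $K$ is covered by countably many Borel sets, on each of which $v\abs{s-s'}\leq d(\gamma(s),\gamma(s'))\leq(1+\ep)v\abs{s-s'}$ for some constant $v>0$.

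Let $J$ be the convex hull of $K$, and extend $\delta\circ\gamma$ affinely across the gaps of $K$ to a Lipschitz map $\bar\gamma:J\to\lipfree{M}$. The formula
\begin{equation}\label{eq:T}
\duality{f,T_\gamma w}=\int_J w(t)\,\frac{d}{dt}\duality{f,\bar\gamma(t)}\,dt,\qquad f\in\Lip_0(M),
\end{equation}
defines a bounded operator $T_\gamma$ on $L_1(J)$. As $T_\gamma\mathbf 1_{[s,t]}=\bar\gamma(t)-\bar\gamma(s)$, its range lies in the closed span of $\delta(\Gamma)$.

A \emph{chain} from $x_0$ to $x_n$ is a finite sequence $c=(x_0,\dots,x_n)$ in $M$. Given $\sigma:M\times M\to[0,\infty)$, we write $\sigma(c)=\sum_{i=1}^n\sigma(x_{i-1},x_i)$. Thus $d(c)$ is the length of $c$. The next lemma is McShane's extension formula. Functions defined by such weighted lengths are a standard tool in this area; see in particular \cite{Bate,AGPP}.

\begin{lemma}\label{lm:mcshane}
Let $\sigma:M\times M\to[0,\infty)$ be symmetric, let $A\subset M$ be non-empty, and let $f:A\to\RR$ satisfy $\abs{f(p)-f(q)}\leq\sigma(c)$ for every chain $c$ from $p\in A$ to $q\in A$. Then $f$ extends to $g:M\to\RR$ with $\abs{g(y)-g(z)}\leq\sigma(y,z)$ for all $y,z\in M$.
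\end{lemma}

\begin{proof}
Let $g(y)$ be the infimum of $f(p)+\sigma(c)$ over all $p\in A$ and all chains $c$ from $p$ to $y$.
\end{proof}

\section{Metric consequences of an L-projection}\label{sec:nec}

In this section $P$ is an L-projection of $\Lip_0(M)^*$ onto $\lipfree{M}$. Note that
\[
\norm{\phi}=\norm{P\phi}+\dist(\phi,\lipfree{M}),\qquad\phi\in\Lip_0(M)^* .
\]

\subsection{Points of the realcompactification}

\begin{proposition}\label{pr:nec1}
Condition \ref{L1} holds, and $P\delta(\xi)=\delta(\pi(\xi))$ for all $\xi\in\rcomp{M}$.
\end{proposition}

\begin{proof}
By \eqref{eq:test}, applied to $M\subset\rcomp{M}$, and Proposition \ref{pr:rcomp} (iv),
\begin{equation}\label{eq:distX}
\dist(\delta(\xi)-\delta(\eta),\lipfree{M})\geq\bar d_M(\xi,\eta),\qquad\xi,\eta\in\rcomp{M}.
\end{equation}
Fix $\xi$ and put $m=P\delta(\xi)$ and $s=\norm{\delta(\xi)-m}$. Taking $\eta=0$ in \eqref{eq:distX} gives $s\geq\bar d(\xi,M)$. On the other hand,
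\[
\bar d(\xi,x)=s+\norm{m-\delta(x)},\qquad x\in M .
\]
The infimum over $x$ shows that $\dist(m,\delta(M))=0$. By completeness, $m=\delta(\pi(\xi))$ for some $\pi(\xi)\in M$, and the last display shows that $\pi(\xi)$ is the unique nearest point to $\xi$. Finally, \eqref{eq:distX} yields
\[
\bar d(\xi,\eta)=\norm{P(\delta(\xi)-\delta(\eta))}+\dist(\delta(\xi)-\delta(\eta),\lipfree{M})\geq d(\pi(\xi),\pi(\eta))+\bar d_M(\xi,\eta).
\]
So the defect of $M$ in $\rcomp{M}$ is zero.
\end{proof}

\subsection{Points of curve fragments}

\begin{proposition}\label{pr:nec2}
Condition \ref{L2} holds.
\end{proposition}

\begin{proof}
Suppose that it fails for $\Gamma=\gamma(K)$. Then there is $\alpha\in(0,1)$ such that
\[
\limsup_{r\to0}k_\Gamma(\gamma(t),r)/r>\alpha
\]
for all $t$ in a set of positive measure. Put $\ep=\alpha/13$. By Kirchheim's decomposition, after rescaling the parameter, this set contains a compact set $S$ with $\abs{S}>0$ such that
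\[
\abs{s-t}\leq d(\gamma(s),\gamma(t))\leq(1+\ep)\abs{s-t},\qquad s,t\in S .
\]
Let $f$ be a $1$-Lipschitz function on $M$ with $f(\gamma(s))=s$ for $s\in S$. Let $\Lambda\geq1$ bound the Lipschitz constants of $\gamma$ and $\gamma^{-1}$.

Let $t$ be a density point of $S$. For arbitrarily small $r$ there are $y,z\in B(\gamma(t),r)$, $a\in\Pi_\Gamma(y)$ and $b\in\Pi_\Gamma(z)$ such that
\begin{equation}\label{eq:bad}
d(a,b)+d_\Gamma(y,z)>d(y,z)+\alpha r .
\end{equation}
We have $a,b\in B(\gamma(t),2r)$, so their parameters lie in $I=[t-2\Lambda r,t+2\Lambda r]$. If $r$ is small then, by density, $a$ and $b$ are within $\ep r$ of $\gamma(S)$. Hence $\abs{f(b)-f(a)}\geq(d(a,b)-2\ep r)/(1+\ep)-2\ep r$. Since $d(a,b)\leq4r$, after exchanging $(y,a)$ and $(z,b)$ if necessary we have
\begin{equation}\label{eq:fab}
f(b)-f(a)\geq d(a,b)-8\ep r .
\end{equation}

The intervals $I$ so obtained form a Vitali cover of almost all of $S$. We may therefore choose, successively for $n\in\NN$, a finite family of such data $(t_j,r_j,y_j,z_j,a_j,b_j,I_j)$, $j\in J_n$, with the index sets $J_n$ pairwise disjoint, such that:
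\begin{itemize}
\item the intervals $I_j$, $j\in J_n$, are pairwise disjoint and have total length at least $\abs{S}/2$;
\item for $j\in J_n$ we have $r_j\leq1/n$, and $r_j\leq\ep\,d(w,\Gamma)$ for each point $w\notin\Gamma$ chosen as some $y_i$ or $z_i$ at an earlier stage.
\end{itemize}
The sums $\sum_{j\in J_n}r_j$ are bounded above, and bounded below by $\abs{S}/(8\Lambda)$.

We claim that if $i\neq j$, $w\in\set{y_i,z_i}$ and $w'\in\set{y_j,z_j}$, then
\begin{equation}\label{eq:sep}
d(w,w')\geq(1-2\ep)\big(d(w,\Gamma)+d(w',\Gamma)\big).
\end{equation}
If $i$ and $j$ belong to the same stage, then $d(\gamma(t_i),\gamma(t_j))\geq2(r_i+r_j)$, so $d(w,w')\geq r_i+r_j$ and \eqref{eq:sep} follows. Suppose that $i$ belongs to an earlier stage. The claim is trivial if $w\in\Gamma$. Otherwise it follows from $d(w,w')\geq d(w,\Gamma)-d(w',\Gamma)$ and $d(w',\Gamma)\leq\ep\,d(w,\Gamma)$.

Define $h=0$ on $\Gamma$, and $h(w)=(1-2\ep)(d_\Gamma(w,y_j)-d(y_j,\Gamma))$ for $w\in\set{y_j,z_j}$. By \eqref{eq:test} we have $\abs{h(w)}\leq(1-2\ep)d(w,\Gamma)$. Together with \eqref{eq:test} and \eqref{eq:sep}, this shows that $h$ is well defined and $1$-Lipschitz. Extend it to a $1$-Lipschitz function on $M$. As $d_\Gamma(y_j,z_j)\leq2r_j$,
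\begin{equation}\label{eq:hyz}
h(z_j)-h(y_j)\geq d_\Gamma(y_j,z_j)-4\ep r_j .
\end{equation}

Now consider the bounded sequences
\[
m_n=\sum_{j\in J_n}(\delta(b_j)-\delta(a_j)),\qquad\phi_n=\sum_{j\in J_n}(\delta(y_j)-\delta(a_j)),\qquad\psi_n=\sum_{j\in J_n}(\delta(z_j)-\delta(b_j)),
\]
and their weak$^*$ limits $m,\phi,\psi\in\Lip_0(M)^*$ along a free ultrafilter $\mathcal U$. Since the $I_j$, $j\in J_n$, are disjoint, $m_n=T_\gamma w_n$ for some $w_n$ with $\abs{w_n}\leq1$. Such functions form a weakly compact subset of $L_1(J)$, so $m\in\lipfree{M}$.

Next let $g_k=\min\set{d(\cdot,\Gamma),1/k}$. For $n\geq k$ we have $\duality{g_k,\phi_n}=\sum_{j\in J_n}d(y_j,a_j)\geq\norm{\phi_n}$, whence $\duality{g_k,\phi}\geq\norm{\phi}$. As $\norm{g_k}_L\leq1$ and $g_k\to0$ in the weak$^*$ topology, it follows that $\dist(\phi,\lipfree{M})=\norm{\phi}$. Thus $P\phi=0$, and likewise $P\psi=0$.

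Finally, $m_n+\psi_n-\phi_n=\sum_{j\in J_n}(\delta(z_j)-\delta(y_j))$. Using \eqref{eq:bad}, \eqref{eq:fab} and \eqref{eq:hyz}, we obtain
\begin{align*}
\lim_{\mathcal U}\sum_{j\in J_n}d(y_j,z_j)&\geq\norm{m+\psi-\phi}=\norm{m}+\norm{\psi-\phi}\geq\duality{f,m}+\duality{h,\psi-\phi}\\
&\geq\lim_{\mathcal U}\sum_{j\in J_n}\big(d(y_j,z_j)+(\alpha-12\ep)r_j\big).
\end{align*}
This is impossible, because $\alpha>12\ep$ and $\sum_{j\in J_n}r_j\geq\abs{S}/(8\Lambda)$.
\end{proof}

\section{Existence of the L-projection}\label{sec:suf}

\subsection{A criterion for L-embeddedness}

We start with a lemma on general Banach spaces, in the spirit of the ball intersection properties of M-structure theory \cite[Section I.2]{HWW}.

\begin{lemma}\label{lm:criterion}
Let $X$ be a Banach space. Suppose that, for every convex set $C\subset(B_{X^*})^3$ with $0$ in its weak$^*$ closure, every $x\in X$ and every $\ep\in(0,1)$, there exist $(h_1,h_2,h_3)\in C$ and $g\in X^*$ such that
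\[
\duality{g,x}\geq\norm{x}-\ep\qquad\text{and}\qquad\norm{h_j+g}\leq1+\ep\quad(j=1,2,3).
\]
Then $X$ is L-embedded.
\end{lemma}

\begin{proof}
Put $e(\phi)=\norm{\phi}-\dist(\phi,X)$ for $\phi\in X^{**}$. We first show that
\begin{equation}\label{eq:three}
\norm{x}\leq e(\phi_1)+e(\phi_2)+e(\phi_3)\quad\text{whenever}\quad x=\phi_1+\phi_2+\phi_3\in X .
\end{equation}
Let $C_j=\set{h\in B_{X^*}:\duality{h,\phi_j}\geq\dist(\phi_j,X)-\ep}$. For each finite-dimensional subspace $E\subset X$, the supremum of $\phi_j$ over $B_{X^*}\cap E^\perp$ equals $\dist(\phi_j,E)\geq\dist(\phi_j,X)$. So $0$ is in the weak$^*$ closure of the convex set $C=C_1\times C_2\times C_3$. With $h_j$ and $g$ as in the hypothesis,
\[
\duality{g,\phi_j}=\duality{h_j+g,\phi_j}-\duality{h_j,\phi_j}\leq e(\phi_j)+\ep\norm{\phi_j}+\ep .
\]
Summing over $j$ and letting $\ep\to0$ gives \eqref{eq:three}.

Let $Z=e^{-1}(0)$, which is stable under scalar multiplication. Given $\phi\in X^{**}$, choose $x_n\in X$ with $e(\phi-x_n)\to0$. Applying \eqref{eq:three} to $x_n-x_k=(\phi-x_k)+(x_n-\phi)+0$, we see that $(x_n)$ converges, to $x$ say, and then $\phi-x\in Z$. Hence $X^{**}=X+Z$. Given $\phi,\psi\in Z$, write $\phi+\psi=x+\chi$ with $x\in X$ and $\chi\in Z$. Then \eqref{eq:three} gives $x=0$, so $Z$ is a linear subspace. Lastly, for $x\in X$ and $\phi\in Z$, we apply \eqref{eq:three} to $x=(x+\phi)-\phi+0$ and get $\norm{x}\leq\norm{x+\phi}-\norm{\phi}$. Therefore $X^{**}=X\oplus_1Z$.
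\end{proof}

\subsection{Chains near a curve fragment}

Condition \ref{L2} enters through the next lemma. Its point is that the errors $\kappa_\Gamma$ do not accumulate along a chain, however many steps the chain has.

\begin{lemma}\label{lm:local}
Assume \ref{L2}. Let $K\subset\RR$ be compact with $\abs{K}>0$, let $\gamma:K\to M$ satisfy
\[
\lambda\abs{s-t}\leq d(\gamma(s),\gamma(t))\leq\Lambda\abs{s-t},\qquad s,t\in K,
\]
where $\lambda>0$, and put $\Gamma=\gamma(K)$. Suppose that $\sigma:M\times M\to[0,\infty)$ satisfies
\begin{equation}\label{eq:H}
\lambda\abs{s-t}\leq\sigma(y,z)+\kappa_\Gamma(y,z)\quad\text{whenever }\gamma(s)\in\Pi_\Gamma(y)\text{ and }\gamma(t)\in\Pi_\Gamma(z).
\end{equation}
Then there is a compact set $S\subset K$ with $\abs{S}>0$ and the following property. For every $\ep>0$ there is $\ell>0$ such that
\begin{equation}\label{eq:local}
\lambda\abs{S\cap[s,t]}\leq\sigma(c)+\ep\,d(c)
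\end{equation}
whenever $s<t$ belong to $S$ and $c$ is a chain from $\gamma(s)$ to $\gamma(t)$ with $d(c)<\ell$.
\end{lemma}

\begin{proof}
By Egorov's theorem, applied along $r=2^{-n}$, and the monotonicity of $k_\Gamma$ in $r$, there is a compact set $S\subset K$ with $\abs{S}>0$ such that $k_\Gamma(\gamma(s),r)/r\to0$ uniformly for $s\in S$. Put $\varrho(y)=d(y,\gamma(S))$ and $R=1+2\Lambda/\lambda$. Given $\ep>0$, let $\ep'=\ep/(2R+2)$. Using balls centred at a nearest point to $y$ in $\gamma(S)$, we find $\ell>0$ such that
\begin{equation}\label{eq:unif}
\kappa_\Gamma(y,z)\leq\ep'\big(\varrho(y)+d(y,z)\big)\quad\text{whenever}\quad\varrho(y)+d(y,z)<2\ell .
\end{equation}

For each $y\in M$ choose $s_y\in K$ with $\gamma(s_y)\in\Pi_\Gamma(y)$, and define $u(y)=\lambda\abs{S\cap(-\infty,s_y]}$. By \eqref{eq:H},
\begin{equation}\label{eq:long}
\abs{u(y)-u(z)}\leq\sigma(y,z)+\kappa_\Gamma(y,z),\qquad y,z\in M .
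\end{equation}
For short steps the term $\sigma$ can be dropped:
\begin{equation}\label{eq:short}
\abs{u(y)-u(z)}\leq\kappa_\Gamma(y,z)\quad\text{whenever}\quad R\,d(y,z)<\varrho(y).
\end{equation}
Indeed, if $d(y,z)\leq d(y,\Gamma)+d(z,\Gamma)$, then $\abs{u(y)-u(z)}\leq d(\gamma(s_y),\gamma(s_z))\leq\kappa_\Gamma(y,z)$ by Lemma \ref{lm:defect} (b). Otherwise $d(y,\gamma(s_y))\leq d(y,z)$ and $\lambda\abs{s_y-s_z}\leq2d(y,z)$. Then every $s\in K$ between $s_y$ and $s_z$ satisfies $d(y,\gamma(s))\leq R\,d(y,z)<\varrho(y)$. No such $s$ can belong to $S$, so $u(y)=u(z)$.

Let $c=(x_0,\dots,x_n)$ be as in the statement. Since $d(c)<\ell$, the estimate \eqref{eq:unif} applies to any two of its points. Given $i<n$, let $j$ be the least index greater than $i$ such that the subchain $c'=(x_i,\dots,x_j)$ satisfies $R\,d(c')\geq\varrho(x_i)$. It exists because $x_n\in\gamma(S)$. By minimality, either $j-1=i$ or $R\,d(x_i,x_{j-1})<\varrho(x_i)$. So \eqref{eq:short} and \eqref{eq:unif} give
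\[
\abs{u(x_i)-u(x_{j-1})}\leq\ep'(R+1)\,d(c').
\]
Moreover $\varrho(x_{j-1})+d(x_{j-1},x_j)\leq\varrho(x_i)+d(c')\leq(R+1)\,d(c')$, so \eqref{eq:long} and \eqref{eq:unif} give
\[
\abs{u(x_{j-1})-u(x_j)}\leq\sigma(x_{j-1},x_j)+\ep'(R+1)\,d(c').
\]
Therefore $\abs{u(x_i)-u(x_j)}\leq\sigma(c')+\ep\,d(c')$. Starting at $i=0$, we split $c$ into consecutive subchains of this kind and add up. As $u(x_n)-u(x_0)=\lambda\abs{S\cap[s,t]}$, we obtain \eqref{eq:local}.
\end{proof}

\subsection{Limits of chains}\label{sec:limits}

Assume \ref{L1} and \ref{L2}. Let $\pi:\rcomp{M}\to M$ be the nearest point map and $\widehat\pi:\lipfree{\rcomp{M}}\to\lipfree{M}$ its linearisation, so that $\norm{\widehat\pi}\leq1$. Fix a finite set $F\subset M$ with at least two points and a number $L\geq\diam F$. Let $\mathcal C$ be the set of chains $c=(x_0,\dots,x_n)$ such that $n\geq1$, $x_0,x_n\in F$, consecutive points are distinct, and $d(c)\leq L$. Let $\Omega$ be the Stone--\v Cech compactification of the discrete set $\mathcal C$. We view its points as ultrafilters on $\mathcal C$.

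Given $c\in\mathcal C$, put $t_i=d((x_0,\dots,x_i))/d(c)$. Let $m_c:[0,1]\to\lipfree{M}$ be affine on each $[t_{i-1},t_i]$ with $m_c(t_i)=\delta(x_i)$. This curve is $L$-Lipschitz. For $t\in[0,1]$, take the least $i\geq1$ with $t\leq t_i$ and set
\[
a_c(t)=t_{i-1},\qquad b_c(t)=t_i,\qquad x_c^-(t)=x_{i-1},\qquad x_c^+(t)=x_i .
\]
Then $m_c(t)=(1-\theta_c(t))\delta(x_c^-(t))+\theta_c(t)\delta(x_c^+(t))$ for some $\theta_c(t)\in[0,1]$. For $\omega\in\Omega$, let
\[
a_\omega(t),\,b_\omega(t),\,\theta_\omega(t)\in[0,1]\qquad\text{and}\qquad\xi_\omega^\pm(t)\in\rcomp{M}
\]
be the limits of $a_c(t)$, $b_c(t)$, $\theta_c(t)$ and $x_c^\pm(t)$ along $\omega$, the last being taken in $\tau$. For fixed $t$ they depend continuously on $\omega$. The weak$^*$ limit of $m_c(t)$ along $\omega$ belongs to $\lipfree{\rcomp{M}}$, and we define
\begin{equation}\label{eq:momega}
m_\omega(t)=\widehat\pi\Big(w^*\text{-}\lim_\omega m_c(t)\Big)=(1-\theta_\omega(t))\,\delta(\pi(\xi_\omega^-(t)))+\theta_\omega(t)\,\delta(\pi(\xi_\omega^+(t))).
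\end{equation}
By Proposition \ref{pr:rcomp} (iv) and the weak$^*$ lower semicontinuity of the norm, $m_\omega:[0,1]\to\lipfree{M}$ is $L$-Lipschitz. For $f\in\Lip_0(M)$ we put
\[
Df(\omega,t)=\frac{d}{dt}\duality{f,m_\omega(t)} .
\]
For each $\omega$ this exists for almost every $t$, and $\abs{Df}\leq L\norm{f}_L$.

\begin{lemma}\label{lm:D}
Let $\mu$ be a Radon probability measure on $\Omega$. Then $D$ is a weak$^*$-to-weak continuous operator from $\Lip_0(M)$ into $L_2(\mu\otimes dt)$.
\end{lemma}

\begin{proof}
Fix $t$ and a sign, and write $\xi_\omega=\xi_\omega^\pm(t)$. The function $\omega\mapsto\bar d(\xi_\omega,M)$ is an infimum of continuous functions by Proposition \ref{pr:rcomp} (iii), so it is Borel. By Lusin's theorem it is continuous on compact sets $Q\subset\Omega$ with $\mu(Q)$ arbitrarily close to $1$. On such a set, \eqref{eq:gate} shows that
\[
\omega\mapsto d(\pi(\xi_\omega),x)=\bar d(\xi_\omega,x)-\bar d(\xi_\omega,M)
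\]
is continuous for every $x\in M$. Taking $x=\pi(\xi_{\omega_0})$, we see that $\omega\mapsto\pi(\xi_\omega)$, restricted to $Q$, is $d$-continuous at each $\omega_0\in Q$. By \eqref{eq:momega}, the bounded map $\omega\mapsto m_\omega(t)$ is therefore strongly measurable and Bochner integrable in $\lipfree{M}$.

The function $\duality{f,m_\omega(t)}$ is measurable in $\omega$ and continuous in $t$, hence jointly measurable, and so is $Df$. Thus $D$ is a bounded operator into $L_2(\mu\otimes dt)$. For Borel $E\subset\Omega$ and $s<t$,
\[
D^*\mathbf 1_{E\times[s,t]}=\int_E\big(m_\omega(t)-m_\omega(s)\big)\,d\mu(\omega)\in\lipfree{M}.
\]
These indicator functions span a dense subspace, so $D^*$ takes all its values in $\lipfree{M}$.
\end{proof}

We regard $h=(h_1,h_2,h_3)\in(B_{\Lip_0(M)})^3$ as a $1$-Lipschitz map from $M$ into $\ell_\infty^3$. For $c=(x_0,\dots,x_n)\in\mathcal C$ let
\[
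G_h(c)=d(x_0,x_n)-\sigma_h(c).
\]
This is bounded in $c$ and convex in $h$. We keep the notation $G_h$ for its continuous extension to $\Omega$.

\begin{lemma}\label{lm:lsc}
For every such $h$ and every $\omega\in\Omega$,
\[
G_h(\omega)\leq\int_0^1\max_{j=1,2,3}\abs{Dh_j(\omega,t)}\,dt .
\]
\end{lemma}

\begin{proof}
We drop the subscript $\omega$ from $a,b,\xi^\pm$ and $m$. As $F$ is finite, $\omega$-almost all chains run from the same $p\in F$ to the same $q\in F$, and $m(0)=\delta(p)$, $m(1)=\delta(q)$. Let $f=d(\cdot,p)-d(0,p)$ and put
\[
u(t)=\duality{f,m(t)},\qquad v(t)=(\duality{h_j,m(t)})_{j=1}^3\in\ell_\infty^3 .
\]
For $c\in\mathcal C$, let $W_c:[0,1]\to\RR$ be affine on each $[t_{i-1},t_i]$ with $W_c(t_i)=\sigma_h((x_0,\dots,x_i))$, and let $W=\lim_\omega W_c$. Then $W$ is non-decreasing and $L$-Lipschitz, and $W(0)=0$. Since $G_h(\omega)=u(1)-u(0)-W(1)$, it suffices to prove that
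\begin{equation}\label{eq:pointwise}
u'(t)\leq W'(t)+\norm{v'(t)}\quad\text{for almost every }t\in[0,1].
\end{equation}

If $a(t)<s<b(t)$, then $a_c(t)<s<b_c(t)$ for $\omega$-almost all $c$, so $a(s)=a(t)$, $b(s)=b(t)$ and $\xi^\pm(s)=\xi^\pm(t)$. Hence the non-empty intervals $(a(t),b(t))$ form a countable disjoint family. Their union $U$ is disjoint from $E=\set{t:a(t)=b(t)}$, and every point outside $U\cup E$ is an endpoint of one of them. In particular, $E$ is Borel and $U\cup E$ has full measure.

For $t\in E$ we have $d(x_c^-(t),x_c^+(t))\leq L(b_c(t)-a_c(t))\to0$ along $\omega$. So $\xi^-(t)$ and $\xi^+(t)$ coincide, and we call this point $\xi(t)$. As $\delta(\xi(t))$ is the weak$^*$ limit of $m_c(t)$, the map $\xi:E\to(\rcomp{M},\bar d)$ is $L$-Lipschitz. Also $m(t)=\delta(\pi(\xi(t)))$ on $E$. Let $E_0=\xi^{-1}(M)$, a relatively closed subset of $E$. We verify \eqref{eq:pointwise} separately on $U$, $E\setminus E_0$ and $E_0$.

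\medskip
\emph{The set $U$.} Let $t\in U$, and write $l=b(t)-a(t)$ and $y^\pm=\pi(\xi^\pm(t))$. On $(a(t),b(t))$ the maps $m$ and $W$ are affine, with $l\,m'=\delta(y^+)-\delta(y^-)$ and
\[
l\,W'=\lim_\omega\sigma_h(x_c^-(t),x_c^+(t))\geq\bar d(\xi^-(t),\xi^+(t))-\norm{\rcomp{h}(\xi^-(t))-\rcomp{h}(\xi^+(t))}\geq\sigma_h(y^-,y^+).
\]
The first inequality is the lower semicontinuity of $\bar d$. The second is Lemma \ref{lm:defect} (c) for $M\subset\rcomp{M}$, combined with \ref{L1}. Therefore
\[
l\,u'\leq d(y^-,y^+)=\sigma_h(y^-,y^+)+\norm{h(y^+)-h(y^-)}\leq l\,W'+l\norm{v'} .
\]

\emph{The set $E\setminus E_0$.} Since $\pi$ is locally constant on $(\rcomp{M}\setminus M,\bar d)$, the function $u$ is constant on a relative neighbourhood in $E$ of each $t\in E\setminus E_0$. So $u'=0$ almost everywhere on $E\setminus E_0$, while $W'\geq0$.

\medskip
\emph{The set $E_0$.} Suppose that \eqref{eq:pointwise} fails on a subset of $E_0$ of positive measure. Then there is $\lambda>0$ such that $u'-\norm{v'}>\lambda>W'$ on a subset of $E_0$ of positive measure. For each $t$ in that set there is $k\in\NN$ such that
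\[
\abs{u(s)-u(t)}-\norm{v(s)-v(t)}\geq\lambda\abs{s-t}\quad\text{whenever }\abs{s-t}<1/k .
\]
Choose a compact subset $K$ of positive measure on which one value of $k$ works and whose diameter is less than $1/k$. On $K$ we have $u=f\circ\xi$ and $v=h\circ\xi$, so
\[
\lambda\abs{s-t}\leq\sigma_h(\xi(s),\xi(t))\leq d(\xi(s),\xi(t))\leq L\abs{s-t},\qquad s,t\in K .
\]
By Lemma \ref{lm:defect} (c), the map $\gamma=\xi|_K$ and the function $\sigma=\sigma_h$ satisfy \eqref{eq:H}. Let $S\subset K$ be given by Lemma \ref{lm:local}. Fix $\ep>0$ and the corresponding $\ell$.

Let $s<t$ in $S$ satisfy $L(t-s)<\ell$. For $\omega$-almost all $c$ we have $b_c(s)\leq a_c(t)$. Form a chain $c'$ by starting at $\xi(s)$, following $c$ from time $b_c(s)$ to time $a_c(t)$, and ending at $\xi(t)$. Since $\xi(s),\xi(t)\in M$, Proposition \ref{pr:rcomp} (iii) shows that the lengths of the two added steps tend to $0$ along $\omega$. Hence
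\[
\lim_\omega d(c')\leq L(t-s)\qquad\text{and}\qquad\lim_\omega\sigma_h(c')\leq W(t)-W(s).
\]
Now \eqref{eq:local} gives
\[
\lambda\abs{S\cap[s,t]}\leq W(t)-W(s)+\ep L(t-s).
\]
Take for $s$ a density point of $S$, divide by $t-s$ and let $t\downarrow s$ in $S$. We get $\lambda\leq W'(s)+\ep L$ for every $\ep>0$, which contradicts $W'(s)<\lambda$.
\end{proof}

\subsection{Proof of the main theorem}

The last ingredient is a separation argument. It produces a measure on curves, as in the duality arguments used to construct Alberti representations.

\begin{proposition}\label{pr:minimax}
Keep the assumptions and notation of Section \ref{sec:limits}. Let $C\subset(B_{\Lip_0(M)})^3$ be convex with $0$ in its weak$^*$ closure, and let $\alpha>0$. Then there is $h\in C$ such that $G_h(c)<\alpha$ for all $c\in\mathcal C$.
\end{proposition}

\begin{proof}
Suppose not. Then the open convex set $\set{G\in C(\Omega):\max G<\alpha}$ is disjoint from
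\[
\set{G\in C(\Omega)\,:\,G\geq G_h\text{ for some }h\in C},
\]
which is convex because $G_h$ is convex in $h$. By the Hahn--Banach theorem there is a non-zero Radon measure $\mu$ on $\Omega$ whose supremum over the first set is at most its infimum over the second. The first set is stable under subtraction of non-negative functions, so $\mu\geq0$, and we may assume that $\mu(\Omega)=1$. Using Lemma \ref{lm:lsc}, we obtain
\[
\alpha\leq\int_\Omega G_h\,d\mu\leq\sum_{j=1}^3\norm{Dh_j}_{L_2(\mu\otimes dt)},\qquad h\in C .
\]
However, by Lemma \ref{lm:D}, $0$ lies in the weak closure of the convex set $\set{(Dh_1,Dh_2,Dh_3):h\in C}$. By Mazur's theorem it lies in the norm closure, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Necessity and the formula for $P\delta(\xi)$ are Propositions \ref{pr:nec1} and \ref{pr:nec2}. Conversely, assume \ref{L1} and \ref{L2}. We check the hypothesis of Lemma \ref{lm:criterion} for $X=\lipfree{M}$. Let $C$ be as in that lemma, let $m\in\lipfree{M}$ and let $\ep\in(0,1)$. Pick $f\in B_{\Lip_0(M)}$ with $\duality{f,m}=\norm{m}$. Approximating $m$ by a finitely supported element, we find a finite set $F\ni0$, with at least two points, such that $\duality{g,m}\geq\norm{m}-\ep$ whenever $\norm{g}_L\leq2$ and $g=f$ on $F$.

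Let $h\in C$ be given by Proposition \ref{pr:minimax} for
\[
L=\ep^{-1}\diam F\qquad\text{and}\qquad\alpha=\ep\min\set{d(p,q):p\neq q\in F}.
\]
Then every chain $c$ between distinct points $p,q\in F$ satisfies
\[
\abs{f(p)-f(q)}\leq d(p,q)\leq\sigma_h(c)+\ep\,d(c).
\]
This is clear if $d(c)>L$. Otherwise we may delete consecutive repetitions so that $c\in\mathcal C$, and use $G_h(c)<\alpha\leq\ep\,d(c)$. Lemma \ref{lm:mcshane}, applied to $\sigma_h+\ep d$, yields $g:M\to\RR$ such that $g=f$ on $F$ and
\[
\abs{g(y)-g(z)}+\norm{h(y)-h(z)}\leq(1+\ep)\,d(y,z),\qquad y,z\in M .
\]
Thus $\norm{h_j+g}_L\leq1+\ep$ for $j=1,2,3$. Also $\norm{g}_L\leq2$, so $\duality{g,m}\geq\norm{m}-\ep$.
\end{proof}

\section{Consequences and examples}\label{sec:conseq}

\subsection{Rectifiability}

Condition \ref{L2} passes to closed subsets. So if $\lipfree{M}$ is L-embedded then so is $\lipfree{A}$ for every closed set $A\subset M$ that is proper as a metric space; the compact case is in \cite[Theorem B]{B1}. The condition also limits the number of curve fragments.

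\begin{proposition}\label{pr:rect}
Suppose that $\lipfree{M}$ is L-embedded and $N\subset M$ is separable. Then every family of pairwise disjoint curve fragments in $N$ is countable. In particular, $N$ is the union of countably many curve fragments and a purely $1$-unrectifiable set.
\end{proposition}

\begin{proof}
Suppose that there is an uncountable disjoint family. Passing to an uncountable subfamily, we may parametrise each member $\Gamma$ by a map $\gamma$ with $\abs{s-t}\leq d(\gamma(s),\gamma(t))\leq\Lambda\abs{s-t}$, where $\Lambda$ does not depend on $\Gamma$. The function $\sigma=d-d_\Gamma$ satisfies \eqref{eq:H} with $\lambda=1$, by the definition of $\kappa_\Gamma$. Take $S$ and $\ell$ from Lemma \ref{lm:local} for $\ep=1/(2\Lambda)$, and replace $S$ by a compact subset with $0<\abs{S}\leq\ep\ell$. Then \eqref{eq:local} holds for chains of any length. Lemma \ref{lm:mcshane} provides a function $g_\Gamma$ with
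\[
g_\Gamma(\gamma(t))=\abs{S\cap(-\infty,t]}\quad(t\in S),\qquad\abs{g_\Gamma(y)-g_\Gamma(z)}\leq\sigma(y,z)+\ep\,d(y,z)\quad(y,z\in M).
\]
Thus $\norm{g_\Gamma}_L\leq2$. As $\sigma(y,z)=0$ when $d(y,z)\leq d(y,\Gamma)$, the function $g_\Gamma$ is locally $\ep$-Lipschitz on $M\setminus\Gamma$.

Put $m_\Gamma=T_\gamma\mathbf 1_S/\abs{S}$. By \eqref{eq:T} and the Lebesgue density theorem, $\duality{g_\Gamma,m_\Gamma}=1$, whereas $\abs{\duality{g_\Gamma,m_{\Gamma'}}}\leq\ep\Lambda=\frac12$ for any other member $\Gamma'$. So the $m_\Gamma$ form an uncountable $\frac14$-separated subset of the separable space spanned by $\delta(N)$, which is impossible. For the last statement, consider a maximal disjoint family of curve fragments in $N$.
\end{proof}

In particular, $\lipfree{M}$ is not L-embedded if $M$ contains a bi-Lipschitz copy of $[0,1]^2$, whatever the distortion. This includes \cite[Theorem A]{B1} and its low-distortion refinement.

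\subsection{Thin spaces}

Call $M$ \emph{thin} if, for every curve fragment $\Gamma\subset M$ and $\HH$-almost every $x\in\Gamma$, we have $d(y,\Gamma)=o(d(x,y))$ as $y\to x$ in $M$. By Lemma \ref{lm:defect} (a), thin spaces satisfy \ref{L2}. This lets us weaken the geodesic hypothesis in the main theorem of \cite{B2} to connectedness.

\begin{corollary}\label{cr:length}
If $M$ is proper and connected, and its balls have finite $\HH$-measure, then $\lipfree{M}$ is L-embedded.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a curve fragment. By the density theorem \cite[2.10.19(4)]{Federer}, $\HH(B(x,r)\setminus\Gamma)=o(r)$ for $\HH$-almost every $x\in\Gamma$. Let $y\notin\Gamma$ and $s=d(y,\Gamma)$. By connectedness, $d(y,\cdot)$ maps $B(y,s)$ onto $[0,s)$. Hence
\[
s\leq\HH(B(y,s))\leq\HH\big(B(x,2d(x,y))\setminus\Gamma\big),
\]
and $M$ is thin.
\end{proof}

\begin{corollary}\label{cr:uc}
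Let $M$ be a closed subset of a uniformly convex Banach space. Then $\lipfree{M}$ is L-embedded if and only if $M$ is proper and thin.
\end{corollary}

\begin{proof}
Only necessity remains to be proved. There cannot exist points $o_n,w_n^1,w_n^2,w_n^3\in M$ and numbers $s_n>0$ such that
\begin{equation}\label{eq:tripod}
d(w_n^i,o_n)/s_n\to1\qquad\text{and}\qquad d(w_n^i,w_n^j)/s_n\to2\quad(i\neq j).
\end{equation}
Indeed, the vectors $e_n^i=(w_n^i-o_n)/s_n$ would satisfy $e_n^i+e_n^j\to0$ for all $i\neq j$ by uniform convexity, and hence $e_n^1\to0$.

Suppose that there is $\xi\in\rcomp{M}\setminus M$, and put $o_n=\pi(\xi)$ and $s_n=\bar d(\xi,M)$. For each fixed $x\in M$, \eqref{eq:gate} shows that $d(w,x)\to s_n+d(o_n,x)$ as $w\in M$ tends to $\xi$ in $\tau$. Choosing $w_n^1,w_n^2,w_n^3$ successively close enough to $\xi$, we obtain \eqref{eq:tripod}. So $\rcomp{M}=M$, that is, $M$ is proper.

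Now let $\Gamma=\gamma(K)$ be a curve fragment. Let $t$ be a density point of $K$ at which \eqref{eq:md} holds and such that $x=\gamma(t)$ satisfies the limit in \ref{L2}. Suppose that $w_n^1\to x$ and $s_n=d(w_n^1,\Gamma)>\alpha\,d(x,w_n^1)$ for some $\alpha>0$. Pick $o_n=\gamma(t_n)\in\Pi_\Gamma(w_n^1)$, so that $\abs{t_n-t}=O(s_n)$. By density there are $w_n^2,w_n^3\in\Gamma$ with parameters $t_n\pm s_n/v+o(s_n)$. By \eqref{eq:md}, they are at distance $s_n+o(s_n)$ from $o_n$ and $2s_n+o(s_n)$ from each other. For $i=2,3$, condition \ref{L2} gives
\[
0\leq d(o_n,w_n^i)+s_n-d(w_n^1,w_n^i)\leq\kappa_\Gamma(w_n^1,w_n^i)=o(s_n).
\]
This yields \eqref{eq:tripod} again. Therefore $M$ is thin.
\end{proof}

The next example shows that connectedness cannot be omitted in Corollary \ref{cr:length}, and that the converse of Proposition \ref{pr:rect} fails for compact spaces.

\begin{example}
Consider the compact subset
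\[
M=([0,1]\times\set{0})\cup\set{(k2^{-n},2^{-n})\,:\,n\in\NN,\ 0\leq k\leq2^n}
\]
of the Euclidean plane, which has $\HH(M)=1$. The thinness condition fails at every point of the segment, so $\lipfree{M}$ is not L-embedded by Corollary \ref{cr:uc}. Define a second metric by $d'((s,u),(t,v))=u+\abs{s-t}+v$ for distinct points. Then $\lipfree{M,d'}$ is isometric to $L_1[0,1]\oplus_1\ell_1$, which is L-embedded. For distinct points we have $u+v\leq3\abs{u-v}$ if $u\neq v$, and $u+v\leq2\abs{s-t}$ if $u=v$. Hence $d\leq d'\leq4d$. So L-embeddedness of the free space is not a bi-Lipschitz invariant of compact metric spaces, unlike the condition used in \cite[Lemma 6.3]{APS}.
\end{example}

\subsection{Graphs}

A graph is \emph{fine}, in the sense of Bowditch, if each edge lies in only finitely many circuits of any given length. Equivalently, any two distinct vertices are joined by only finitely many simple paths of any given length \cite[Proposition 2.1]{Bowditch}. Fine graphs need not be locally finite, the Farey graph being a standard example.

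\begin{corollary}
Let $M$ be the vertex set of a connected graph, with the path metric. Then $\lipfree{M}$ is L-embedded if and only if the graph is fine.
\end{corollary}

\begin{proof}
There are no curve fragments, so we must show that \ref{L1} is equivalent to fineness. The numbers $\bar d(\xi,x)$, $x\in M$, are integers. So nearest points exist, and $\bar d(\xi,M)\geq1$ for $\xi\notin M$.

Assume \ref{L1}, and suppose that there are infinitely many simple paths of length $n$ from $p$ to $q$. Along a free ultrafilter on these paths, their vertices converge to points $p=\xi_0,\xi_1,\dots,\xi_n=q$ of $\rcomp{M}$ with $\bar d(\xi_{k-1},\xi_k)\leq1$. If $\xi_k\in M$ then it is the $k$-th vertex of almost all of the paths. So those $\xi_k$ that belong to $M$ are distinct, and not all of them belong to $M$. Choose $i,j$ with $j\geq i+2$ such that $\xi_i,\xi_j\in M$ and $\xi_k\notin M$ for $i<k<j$. By Lemma \ref{lm:defect} (b), $\pi(\xi_{k-1})=\pi(\xi_k)$ for $i<k\leq j$. Hence $\xi_i=\xi_j$, a contradiction.

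Conversely, suppose that the graph is fine. Let $a\in\Pi_M(\xi)$ and $b\in\Pi_M(\eta)$. We must show that $d(a,b)+\bar d_M(\xi,\eta)\leq\bar d(\xi,\eta)$, and we may assume that $a\neq b$. By Proposition \ref{pr:rcomp} (ii), there is an ultrafilter on $M\times M$ along which $(y,z)\to(\xi,\eta)$ and $d(y,z)\to\bar d(\xi,\eta)$. Join $a$ to $y$, $y$ to $z$ and $z$ to $b$ by geodesics. The resulting walk has bounded length for almost all pairs, and some of its edges form a simple path $Q$ from $a$ to $b$. By fineness, $Q$ is the same for almost all pairs.

A vertex of $Q$ other than $a$ cannot lie on the first geodesic for almost all pairs, as it would then be closer to $\xi$ than $a$ is. The same applies to $b$ and the third geodesic. So, for almost all pairs, every edge of $Q$ lies on the geodesic from $y$ to $z$, which therefore contains $a$ and $b$. In the limit we get $\bar d(\xi,\eta)\geq\bar d(\xi,M)+d(a,b)+\bar d(\eta,M)$, as required.
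\end{proof}

Our proof obtains the L-projection as the nearest point map onto $\lipfree{M}$, and Theorem \ref{th:main} computes it on $\lipfree{\rcomp{M}}$. It does not give a formula on all of $\Lip_0(M)^*$ like the one in \cite[Proposition 6.2]{APS}, and we leave this open.

\begin{problem}
For $M$ satisfying \ref{L1} and \ref{L2}, describe the L-projection of an arbitrary functional on $\Lip_0(M)$ in terms of its De Leeuw representations.
\end{problem}

\end{document}
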